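\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{\bf Non-convex Hypersurfaces under Huisken's Volume-preserving Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}
We find a curvature condition weaker than convexity which is preserved by the volume-preserving mean curvature flow in $\R^{n+1}$, $n\ge2$, and which forces convergence to a round sphere. It holds for every closed hypersurface that is strictly convex in the hyperbolic metric of a half-space. Such hypersurfaces need not be mean convex or star-shaped. Under the mean curvature flow they shrink to round points.

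\section{Introduction}

Let $X:M\to\R^{n+1}$, $n\ge2$, be a smooth, closed, connected and embedded hypersurface. Denote by $\nu$ its outward unit normal, by $A$ its Weingarten map, by $\kappa_1,\dots,\kappa_n$ its principal curvatures and by $H$ their sum. Write the points of $\R^{n+1}$ as $(x',y)$ with $x'\in\R^n$, let $e$ be the unit vector of the $y$-axis, and put $w=\ip{\nu}{e}$. We call $X$ \textbf{convex over the hyperplane} $\Pi=\{y=0\}$ if
\begin{equation}\label{cond}
y\,\kappa_i>w\qquad\text{everywhere on }M,\quad i=1,\dots,n.
\end{equation}
Convexity over any other hyperplane is defined by means of a rigid motion. A strictly convex hypersurface is convex over every hyperplane which is far enough from it. If $X$ lies in $\{y>0\}$, the numbers $y\kappa_i-w$ are its principal curvatures in the metric $y^{-2}(|dx'|^2+dy^2)$, so (\ref{cond}) means strict hyperbolic convexity. However, $X$ is allowed to cross $\Pi$.

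We study the Euclidean evolution problem
\begin{equation}\label{flow}
\left\{\begin{array}{l}
\dfrac{\partial X}{\partial t}=(h(t)-H)\,\nu\quad\text{in }M\times(0,T),\\[2mm]
X(\cdot,0)=X_0\quad\text{on }M.
\end{array}\right.
\end{equation}
With $M_t=X(M,t)$ and $h=|M_t|^{-1}\int_{M_t}H\,d\mu$, it is the \textbf{volume-preserving mean curvature flow (VPMCF)}. With $h=0$ it is the \textbf{mean curvature flow (MCF)}.

In 1987, Huisken \cite{H87} proved that the VPMCF deforms a strictly convex hypersurface into a sphere. Without convexity, even embeddedness can be lost \cite{MS}. Cabezas-Rivas and Miquel \cite{CM} showed that the two obvious weaker conditions, positive mean curvature and positive scalar curvature, are not preserved either. This leaves the following problem: \emph{is there a curvature condition weaker than convexity which the VPMCF preserves and which guarantees convergence?} To our knowledge, none has been found for $n\ge2$. Our main result provides one.

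\begin{theorem}\label{main}
Let $X_0$ be convex over a hyperplane $\Pi$. Then the VPMCF starting from $X_0$ exists for all time, and every $M_t$ is embedded and convex over $\Pi$. As $t\to\infty$, $M_t$ converges smoothly and exponentially to a round sphere which encloses the same volume as $M_0$.
\end{theorem}

The hypothesis involves no smallness and no symmetry. It admits thin curved shells which are neither mean convex nor star-shaped, and whose isoperimetric ratio is arbitrarily large (Remark \ref{shell}). We do not claim that it is necessary for convergence. The same condition extends Huisken's theorem \cite{H84} for the MCF.

\begin{theorem}\label{mcf}
Let $X_0$ be convex over a hyperplane. Then the MCF starting from $X_0$ becomes strictly convex before its singular time, and hence shrinks to a round point.
\end{theorem}

Condition (\ref{cond}) involves the position and the normal as well as the curvatures. The next result, an adaptation of Angenent's neckpinch argument \cite{Ang}, explains why.

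\begin{theorem}\label{neck}
For every $\delta>0$ there is a star-shaped, centrosymmetric hypersurface with $\kappa_2=\dots=\kappa_n>0$ and $\kappa_1\ge-\delta^2\kappa_2$ whose VPMCF becomes singular in finite time.
\end{theorem}

Indeed, let $\Gamma\subset\R^n$ be a symmetric cone which is stable under increasing the entries. If $\Gamma$ contains a vector with a negative entry, then it contains $(-\delta^2,1,\dots,1)$ for some $\delta>0$. So no condition $(\kappa_1,\dots,\kappa_n)\in\Gamma$ of this kind guarantees global existence.

The curvature estimate in the proof of Theorem \ref{main} parallels the one by which Gao and Pan \cite{GP} treated star-shaped centrosymmetric curves under Gage's flow \cite{Gage}. They keep the curve away from its centre by a comparison with the unconstrained flow. Star-shapedness about that centre then gives a two-sided curvature bound, through a quotient of Tso's type \cite{Tso}, with no use of convexity. By Theorem \ref{neck}, their theorem is false for $n\ge2$. We use a quotient of the same type, with the centre replaced by a pair of points symmetric about $\Pi$, and the rays by the circular arcs joining these points. This is done in Lemmas \ref{inner}--\ref{curv}, where the centre is renewed after fixed time steps as in \cite{A01}. The new ingredient is the preservation of (\ref{cond}). It rests on an exact cancellation (Lemma \ref{test}), obtained with the device of Andrews \cite{A07} of rotating an eigenvector to first order.

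For $n\ge2$, smooth convergence of the VPMCF from non-convex data was known near spheres \cite{ES,Li}, for star-shaped sets with the $\rho$-reflection property \cite{KK}, and for axially symmetric solutions assumed not to pinch \cite{AK}. For the eventual regularity of weak solutions, see \cite{AJJ}. For plane curves, Dittberner \cite{Dit} found a preserved condition on the turning angle; see also \cite{GZZ}. Other non-convex hypersurfaces which the MCF shrinks to round points appear in \cite{LS,MP}. Condition (\ref{cond}) resembles the static convexity of Brendle and Wang \cite{BW}, which Hu and Li \cite{HL} showed to be preserved by locally constrained flows in hyperbolic space. It also resembles the convex projections of space curves studied by Sun \cite{Sun}.

Section 2 contains the evolution equations and the geometry of (\ref{cond}). Section 3 proves global existence and Theorem \ref{neck}. Section 4 completes the proofs of Theorems \ref{main} and \ref{mcf}.

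\section{Preparation}

The VPMCF and the MCF have unique smooth solutions on a maximal interval $[0,T)$. If $|A|$ is bounded on $[0,T)$, then so are all derivatives of $A$, and $T=\infty$ \cite{H84,H87}. Along the VPMCF the enclosed volume $V$ is constant, and
\begin{equation}\label{area}
\frac{d}{dt}|M_t|=-\int_{M_t}(H-h)^2\,d\mu .
\end{equation}

Unless stated otherwise, $h$ is an arbitrary continuous function of time in this section. Let $g$ be the induced metric, $\LL=\partial_t-\Delta$, and $u=\ip{X}{\nu}$. The standard evolution equations are
\begin{equation}\label{evol}
\begin{aligned}
\LL\nu&=|A|^2\nu, &\qquad \LL u&=|A|^2u-2H+h,\\
\LL A&=|A|^2A-hA^2, &\qquad \LL H&=|A|^2(H-h),
\end{aligned}
\end{equation}
where $A$ is regarded as a $(1,1)$-tensor. For a smooth function $\Psi$ on $\R^{n+1}$,
\begin{equation}\label{ambient}
\LL\,\Psi(X)=h\ip{D\Psi}{\nu}-\tr_{TM}D^2\Psi .
\end{equation}
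In particular $\LL y=hw$. Put $a=\nabla y$, so that $|a|\le1$. By the Codazzi equations,
\begin{equation}\label{hess}
\nabla w=A(a),\qquad \nabla^2y=-wA,\qquad \nabla^2w=\nabla_aA-wA^2 .
\end{equation}
Condition (\ref{cond}) says that the tensor
$$S=yA-wI$$
is positive definite. From (\ref{evol}) and the product rule,
\begin{equation}\label{evolS}
\LL S=|A|^2S-hAS-2\nabla_aA .
\end{equation}
We label the principal curvatures so that the eigenvalues $\lambda_i=y\kappa_i-w$ of $S$ satisfy $\lambda_1\le\dots\le\lambda_n$.

The last term of (\ref{evolS}) has no sign. The following lemma turns it into a drift.

\begin{lemma}\label{test}
Let $y\ne0$ at $(q,t)$, and let $e_1,\dots,e_n$ be an orthonormal principal frame there. Fix an index $j$ and real numbers $b_l$, $l\neq j$. Then near $(q,t)$ there is a smooth function $f$ with $\lambda_1\le f\le\lambda_n$ such that, at $(q,t)$, we have $f=\lambda_j$ and
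\begin{equation}\label{testeq}
\LL f=(|A|^2-h\kappa_j)f
+\frac2y\Big(\sum_{l\ne j}(a_l+2b_l)\nabla_lf-a_j\nabla_jf\Big)
-\frac{2}{y^2}\sum_{l\ne j}b_l^2(\lambda_l-\lambda_j).
\end{equation}
\end{lemma}

\begin{proof}
Put $\beta_l=(a_l+b_l)/y$ and $\mu_l=\lambda_l-\lambda_j$. Choose a time-independent local vector field $\xi$ which satisfies, at $(q,t)$,
$$\xi=e_j,\qquad \nabla_j\xi=-\sum_{l\ne j}\beta_le_l,\qquad \nabla_k\xi=0\quad(k\ne j).$$
Let $f=g(S\xi,\xi)/g(\xi,\xi)$. Since $e_j$ is an eigenvector of $S$, at $(q,t)$ we have $\partial_tf=(\partial_tS)_{jj}$, $\nabla_kf=\nabla_kS_{jj}$, and
$$\Delta f=(\Delta S)_{jj}-4\sum_{l\ne j}\beta_l\nabla_jS_{jl}+2\sum_{l\ne j}\beta_l^2\mu_l .$$
By (\ref{hess}), $\nabla_kS_{il}=a_kA_{il}+y\nabla_kA_{il}-\kappa_ka_k\delta_{il}$. Together with the Codazzi equations, this gives
$$y\nabla_kA_{jj}=\nabla_kf+\frac{a_k\mu_k}{y},\qquad \nabla_jS_{jl}=y\nabla_lA_{jj}\quad(l\ne j).$$
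Substituting into (\ref{evolS}), we obtain
$$\LL f=(|A|^2-h\kappa_j)f-\frac{2a_j}{y}\nabla_jf
+\sum_{l\ne j}\Big[\Big(4\beta_l-\frac{2a_l}{y}\Big)\Big(\nabla_lf+\frac{a_l\mu_l}{y}\Big)-2\beta_l^2\mu_l\Big].$$
The coefficient of $\mu_l/y^2$ in the bracket is $(2a_l+4b_l)a_l-2(a_l+b_l)^2=-2b_l^2$. This proves (\ref{testeq}).
\end{proof}

Next we describe (\ref{cond}) globally. Define
$$P(x)=\Big(x',\frac{|x|^2}{2}\Big),\qquad N=(y\nu'-wX',\,w),$$
where a prime denotes the first $n$ components. The map $P$ identifies points which are symmetric about $\Pi$.

\begin{lemma}\label{lift}
Let $X$ be an immersion of $M$ with $S>0$ for a unit normal $\nu$. Then $P\circ X$ embeds $M$ as the boundary of a convex body $D$, with outward normal $N/|N|$ and second fundamental form $g(S\cdot,\cdot)/|N|$. In particular, $X$ is an embedding.
\end{lemma}

\begin{proof}
We have $dP(v)=(v',\ip{X}{v})$, and therefore
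\begin{equation}\label{normal}
\ip{N}{dP(v)}=y\ip{\nu}{v}\qquad\text{for all }v\in\R^{n+1}.
\end{equation}
Since $S>0$, the functions $y$ and $w$ have no common zero. It follows that $N\ne0$. It also follows that $dP$ is injective on $\nu^\perp$, because $dP$ has a kernel only where $y=0$, and this kernel is $\R e$. Moreover,
$$\nabla_i\nabla_j(P\circ X)=-A_{ij}\,dP(\nu)+(0,g_{ij}),$$
so $-\ip{N}{\nabla_i\nabla_j(P\circ X)}=S_{ij}$. By Hadamard's theorem, a closed connected immersed hypersurface of dimension $n\ge2$ with definite second fundamental form is embedded and bounds a convex body.
\end{proof}

\begin{remark}\label{shell}
\rm In $\{y>0\}$ the map $P$ is a diffeomorphism, and the computation above can be reversed. Thus, for $0<r<1$ and $0<\eta<1-r^2$, the hypersurface
$$\frac{|x'|^2}{r^2}+\frac{(|x|^2-1)^2}{\eta^2}=1,\qquad y>0,$$
satisfies (\ref{cond}), because its image under $P$ is an ellipsoid. As $\eta\to0$, it becomes a thin shell around a cap of the unit sphere. At its lower pole all principal curvatures equal $-(1-\eta/2r^2)/\sqrt{1-\eta}$, which is negative for small $\eta$. It is not star-shaped for small $\eta$ either. Indeed, the set of star centres is convex and rotationally symmetric, so it would contain a point of the axis, and the segment from that point to the rim leaves the shell.
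\end{remark}

The last lemma of this section is the reflection principle of Chow and Gulliver \cite{CG}. We include a proof for the non-convex setting.

\begin{lemma}\label{bounded}
Suppose that a solution of the VPMCF stays embedded and that $|X_0|\le R$. Then $|X|\le3R$ for all time.
\end{lemma}

\begin{proof}
Let $\Omega_t$ be the closed region bounded by $M_t$. Let $E$ be a closed half-space at distance greater than $R$ from the origin, and let $\rho$ be the reflection in $\partial E$. Put
$$d(t)=\max\{\dist(\rho x,\Omega_t):x\in\Omega_t\cap E\},$$
with $d(t)=0$ if $\Omega_t\cap E$ is empty. Then $d$ is continuous and $d(0)=0$.

Work on a compact time interval, and suppose that $d(t)$ is positive and small. The maximum is then attained at some $x\in M_t\setminus\partial E$. Let $z\in M_t$ be the point nearest to $\rho x$. At $\rho x$, the reflected hypersurface touches from inside the parallel hypersurface at distance $d$ from $M_t$. The outward normals agree, and
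$$H(x)\ge\sum_i\frac{\kappa_i(z)}{1+d\kappa_i(z)}\ge H(z)-Cd .$$
So the upper left derivative of $d$ is at most $(h-H(x))-(h-H(z))\le Cd$. Hence $d\equiv0$.

Now let $x\in\Omega_t$ and $|z|<|x|-2R$. The hyperplane bisecting $x$ and $z$ has distance at least $(|x|-|z|)/2>R$ from the origin, so $z\in\Omega_t$. Thus $\Omega_t$ contains a ball of radius $|x|-2R$. Since volume is preserved, $|x|-2R\le R$.
\end{proof}

\section{Global existence}

In Sections 3.1--3.3, $X_0$ satisfies (\ref{cond}) and $|X_0|\le R$. The letters $c$ and $C$ denote positive constants depending only on $X_0$ and $\Pi$, unless stated otherwise.

\subsection{Convexity over a hyperplane is preserved}

\begin{lemma}\label{preserve}
For any continuous $h$, the flow (\ref{flow}) preserves $S>0$. If $h=0$, then $m(t)=\min_M\lambda_1(\cdot,t)$ is nondecreasing.
\end{lemma}

\begin{proof}
The function $m$ is locally Lipschitz. Suppose that $m(t)>0$ and that the minimum is attained at $q$. We construct a smooth function $f\ge\lambda_1$, with equality at $(q,t)$, such that
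\begin{equation}\label{ode}
\partial_tf\ge(|A|^2-|h||A|)f\qquad\text{at }(q,t).
\end{equation}
Note that any such $f(\cdot,t)$ has a minimum at $q$, so $\nabla f=0$ and $\nabla^2f\ge0$ there.

If $y\ne0$ at $(q,t)$, take $f$ from Lemma \ref{test} with $j=1$ and all $b_l=0$. Then (\ref{testeq}) gives (\ref{ode}).

If $y=0$ at $(q,t)$, then $S=-wI$ there, so $w=-m<0$ and every vector is an eigenvector of $S$. Since $n\ge2$, there is a unit vector $\xi\perp a$. Extend it by parallel transport along the geodesics from $q$ at time $t$, and put $f=g(S\xi,\xi)/g(\xi,\xi)$. Along the geodesic with direction $\xi$, both $y$ and its first derivative vanish at $q$. So (\ref{hess}) gives
$$0\le\nabla^2f(\xi,\xi)=w\big(|A\xi|^2-g(A\xi,\xi)^2\big)-g((\nabla_aA)\xi,\xi).$$
The first term on the right is nonpositive. Hence $g((\nabla_aA)\xi,\xi)\le0$, and (\ref{ode}) follows from (\ref{evolS}).

By (\ref{ode}), $m'\ge-\frac14h^2m$ at almost every time at which $m>0$. Both assertions follow.
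\end{proof}

Condition (\ref{cond}) is open with respect to the hyperplane. This makes Lemma \ref{preserve} uniform in time.

\begin{corollary}\label{uniform}
There is an $\varepsilon>0$ such that, for any continuous $h$, every $M_t$ is embedded and
\begin{equation}\label{eps}
\lambda_i\ge\varepsilon\big(|\kappa_i|+|\kappa_iX-\nu|\big),\qquad i=1,\dots,n.
\end{equation}
Under the VPMCF we have moreover $|X|\le3R$ and
\begin{equation}\label{lower}
\lambda_i\ge c\,(1+|\kappa_i|),\qquad i=1,\dots,n.
\end{equation}
\end{corollary}

\begin{proof}
Embeddedness follows from Lemmas \ref{preserve} and \ref{lift}. For $|s|\le1$ and $v\in\R^{n+1}$ with $|v|\le1$, consider the affine function $\varphi(x)=y+\varepsilon(s+\ip{v}{x})$. The eigenvalues of $\varphi A-\ip{D\varphi}{\nu}I$ are
$$\lambda_i+\varepsilon\big(s\kappa_i+\ip{v}{\kappa_iX-\nu}\big).$$
For a small $\varepsilon\in(0,1)$, they are positive at $t=0$ for all such $s$ and $v$. Apply Lemma \ref{preserve} to the hyperplane $\{\varphi=0\}$, and minimize over $s$ and $v$. This gives (\ref{eps}). Finally, Lemma \ref{bounded} gives $|X|\le3R$, so $1\le|\kappa_iX-\nu|+3R|\kappa_i|$. This yields (\ref{lower}).
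\end{proof}

\subsection{Star-shapedness about a pair of points}

In this subsection and the next, $X$ solves the VPMCF. Let $D_t$ be the convex body given by Lemma \ref{lift}. All the $D_t$ lie in one fixed ball.

\begin{lemma}\label{inner}
We have $c\le|N|\le C$ and $|h|\le C$. Every $D_t$ contains a ball of a fixed radius $r_0>0$.
\end{lemma}

\begin{proof}
By (\ref{lower}), $\max\{|y|,|w|\}\ge c$. The pairs $(X,\nu)$ with this property and $|X|\le3R$ form a compact set. On this set $N\ne0$ and $dP$ is injective on $\nu^\perp$. Hence $c\le|N|\le C$, and the metric of $\partial D_t$ is uniformly equivalent to $g$.

Let $\widehat H$ be the mean curvature of $\partial D_t$. The total mean curvature of convex bodies is monotone under inclusion \cite{Sch}. So (\ref{lower}) and Lemma \ref{lift} give
$$\int_{M_t}|H|\,d\mu\le C\int_{M_t}\tr S\,d\mu\le C\int_{\partial D_t}\widehat H\,d\widehat\mu\le C .$$
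The isoperimetric inequality gives $|M_t|\ge c$. Thus $|h|\le C$.

It also follows that $|\partial D_t|\ge c$, so the diameter $d$ of $D_t$ is at least $c$. By (\ref{lower}), the principal curvatures of $\partial D_t$ are at least $1/\ell$ for a fixed $\ell$. By Blaschke's rolling theorem \cite{Sch}, each point of $\partial D_t$ lies on the boundary of a ball of radius $\ell$ containing $D_t$. The midpoint of a diameter of $D_t$ is within $(\ell^2-d^2/4)^{1/2}$ of the centre of each such ball. Its distance from $\partial D_t$ is therefore at least $d^2/(8\ell)$.
\end{proof}

For $p\in\R^{n+1}$, define the support function
$$\sigma=\ip{P(X)-p}{N}=yu-\tfrac12|X|^2w-\ip{p}{N}.$$
If $p$ is interior to $D_t$, then $P^{-1}(p)$ consists of two points symmetric about $\Pi$. The inequality $\sigma>0$ then says that $M_t$ is transversal to the circular arcs joining them. We now keep the hypersurface away from these two points.

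\begin{lemma}\label{star}
There are constants $\tau,\sigma_0>0$ with the following property. For each $t_0\in[0,T)$ there is a point $p\in D_{t_0}$ such that
$$2\sigma_0\le\sigma\le C\qquad\text{for }t\in[t_0,t_0+\tau]\cap[0,T).$$
\end{lemma}

\begin{proof}
Let $p$ be the centre of a ball of radius $r_0$ in $D_{t_0}$, and put $\Psi(x)=|P(x)-p|^2$. By (\ref{ambient}), the equation for $\Psi(X)$ differs from the one under the MCF only by the term $h\ip{D\Psi}{\nu}$. By Lemma \ref{inner} this term is bounded, so $\LL\Psi(X)\ge-C$. The maximum principle gives
$$\Psi(X)\ge r_0^2-C(t-t_0)\ge r_0^2/4$$
for $t\le t_0+\tau$, with a fixed $\tau>0$. By continuity, $D_t$ contains the ball of radius $r_0/2$ about $p$ during this time. Since $D_t$ is convex, $\sigma\ge|N|r_0/2$. The upper bound is clear.
\end{proof}

\subsection{Extending the flow}

We compute the evolution of $\sigma$. Equations (\ref{evol})--(\ref{hess}) give $\LL N=|A|^2N$. Write $X^\top$ for the tangential part of $X$, so that $\nabla u=A(X^\top)$. Then
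\begin{align*}
\LL(yu)&=hwu+y(|A|^2u-2H+h)-2g(Aa,X^\top),\\
\LL\big(\tfrac12|X|^2w\big)&=(hu-n)w+\tfrac12|X|^2|A|^2w-2g(Aa,X^\top).
\end{align*}
Subtracting, we obtain
$$\LL\sigma=|A|^2\sigma-2yH+hy+nw .$$
On a time interval given by Lemma \ref{star}, put $Z=H/(\sigma-\sigma_0)$. Then
\begin{equation}\label{Z}
\LL Z=\frac{2g(\nabla\sigma,\nabla Z)}{\sigma-\sigma_0}
+\frac{-\sigma_0|A|^2Z-h|A|^2+Z(2yH-hy-nw)}{\sigma-\sigma_0}.
\end{equation}

\begin{lemma}\label{curv}
We have $|A|\le C$ on $M\times[0,T)$.
\end{lemma}

\begin{proof}
Recall that $|h|$ and $|y|$ are bounded and that $\sigma_0\le\sigma-\sigma_0\le C$. Hence $|H|\le C|Z|$ and $|A|^2\ge\sigma_0^2Z^2/n$. Let $z(t)=\max_M|Z|$. Evaluating (\ref{Z}) at a positive maximum or a negative minimum of $Z$, we find
$$z'\le-cz^3\qquad\text{almost everywhere on }\{z\ge C\}.$$
Consequently,
$$z(t)\le\max\{C,z(t_0)\}\qquad\text{and}\qquad z(t)\le C\max\{1,(t-t_0)^{-1/2}\}.$$
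For $t\le\tau/2$, use the first bound with $t_0=0$. For $t>\tau/2$, use the second with $t_0=t-\tau/2$. This gives $|H|\le C$. By (\ref{lower}),
$$c|\kappa_i|\le\lambda_i\le\tr S=yH-nw\le C. \qedhere$$
\end{proof}

\begin{corollary}\label{global}
The VPMCF starting from $X_0$ exists on $[0,\infty)$, and all derivatives of $A$ are bounded uniformly in time.
\end{corollary}

\subsection{A star-shaped centrosymmetric hypersurface which pinches}

\begin{proof}[Proof of Theorem \ref{neck}]
Write $x=(x_1,x_\perp)$ with $x_\perp\in\R^n$. We may assume that $\delta$ is small. For $0<\eta<1$, let $M^\eta$ be the hypersurface
$$|x_\perp|^2=\rho(x_1)^2:=\delta^2(x_1^2+\eta^2)(1-x_1^2).$$
For $F=|x_\perp|^2-\rho^2$ we have $\ip{x}{DF}=2\delta^2(\eta^2+x_1^4)>0$ on $M^\eta$. So $M^\eta$ is smooth, star-shaped and centrosymmetric. Its rotational curvature is positive, and the ratio of the meridian curvature to it is
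$$-\frac{\rho\rho''}{1+\rho'^2}\ge-\delta^2,\qquad\text{since}\quad \rho\rho''\le\tfrac12(\rho^2)''\le\delta^2 .$$
Suppose that, for a sequence $\eta\to0$, the VPMCF from $M^\eta$ is smooth on $[0,\eta^2]$. We derive a contradiction.

The solution keeps its symmetries. The component $\nu_2$ solves $\LL\nu_2=|A|^2\nu_2$ and vanishes on the boundary of the half of $M$ on which $x_2>0$ initially. So it stays positive inside this half. Hence $x_1$ is strictly monotone along the generating curve. This curve meets the axis only at its ends, because $X$ is an immersion. So $M_t$ is embedded, and Lemma \ref{bounded} bounds $|X|$ independently of $\eta$.

The identities $\int u\,d\mu=(n+1)V$ and $\int Hu\,d\mu=n|M_t|$ give
$$(n+1)Vh=n|M_t|+\int_{M_t}(h-H)u\,d\mu .$$
By (\ref{area}), with $C$ independent of $\eta$,
\begin{equation}\label{hL2}
\int_0^{\eta^2}h^2\,dt\le C\eta^2+C\big(|M_0|-|M_{\eta^2}|\big).
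\end{equation}
As $\eta\to0$, the initial regions converge in measure to the region $\Omega^*$ given by $\eta=0$, and $|M_0|$ converges to the perimeter of $\Omega^*$. By (\ref{area}) and the Cauchy--Schwarz inequality, the volume swept out during $[0,\eta^2]$ is at most $C\eta$. So the regions at time $\eta^2$ also converge to $\Omega^*$. By lower semicontinuity of the perimeter, the right side of (\ref{hL2}) tends to zero. Therefore
$$\int_0^{\eta^2}|h|\,dt=o(\eta).$$

Angenent \cite{Ang} constructed a compact embedded hypersurface $\mathcal T\cong S^1\times S^{n-1}$ such that $\sqrt{-t}\,\mathcal T$ solves the MCF. It is rotationally symmetric about the $x_1$-axis, disjoint from this axis, and symmetric about $\{x_1=0\}$. For small $\delta$, it has distance $d_0>0$ from $\{|x_\perp|\le\delta\sqrt{x_1^2+1}\}$. Let $d(t)$ be the distance between $M_t$ and $\sqrt{\eta^2-t}\,\mathcal T$. Then $d(0)\ge\eta d_0$. Comparing mean curvatures at a nearest pair of points gives $d'\ge-|h|$ as long as $d>0$. So $d\ge\eta d_0/2$ on $[0,\eta^2)$ for small $\eta$.

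On the other hand, $M_t\cap\{x_1=0\}$ is a round $(n-1)$-sphere which varies continuously and starts inside the hole of the torus. It must stay inside this hole, whose radius tends to zero as $t\to\eta^2$. Hence $d(t)\to0$, a contradiction.
\end{proof}

\section{Convergence and a convexity theorem}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{preserve} and Corollaries \ref{uniform} and \ref{global}, only the convergence remains to be proved. By (\ref{area}), the function $\int_{M_t}(H-h)^2d\mu$ is integrable on $[0,\infty)$. By Corollary \ref{global}, its time derivative is bounded. So it tends to zero.

The position, the area and all derivatives of the curvature are uniformly bounded. Hence, for some sequence $t_k\to\infty$, the maps $X(\cdot,t_k)$ converge smoothly, after reparametrization, to an immersion of $M$ with constant mean curvature. By (\ref{lower}) the limit has $S>0$, so it is an embedding by Lemma \ref{lift}. By Alexandrov's theorem \cite{Al}, it is a round sphere.

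Escher and Simonett \cite{ES} proved that the VPMCF of a normal graph over a sphere, with sufficiently small $C^2$ norm, converges exponentially in every $C^k$ norm to some sphere. We apply this to $M_{t_k}$ with $k$ large. The limit sphere encloses the volume $V$.
\end{proof}

For the MCF, the volume is not available to prevent collapse. We use a pinching estimate for $S$ instead. Let $\varepsilon$ be as in Corollary \ref{uniform}.

\begin{lemma}\label{pinch}
Let $X$ solve the MCF on its maximal interval $[0,T)$, with $X_0$ satisfying (\ref{cond}). Then $|\kappa_i|\le2/\varepsilon$ wherever $|y|\le\varepsilon/2$, and $\lambda_n\le C\lambda_1$ wherever $|y|\ge\varepsilon/2$.
\end{lemma}

\begin{proof}
By (\ref{eps}), $\varepsilon|\kappa_i|\le|y||\kappa_i|+1$. This gives the first assertion. For the second, consider
$$Q=\log\lambda_n-\log\lambda_1-2\log|y|-\frac{33}{\varepsilon^2}\,t$$
on the set $\{|y|\ge\varepsilon/2\}$. Where $|y|=\varepsilon/2$, we have $\lambda_n\le2$, and $\lambda_1\ge m(0)$ by Lemma \ref{preserve}. So $Q$ is bounded above there. Since $T<\infty$ and $|y|\le R$, it suffices to exclude a maximum of $Q$ over $t\le t_1$ at a point with $t>0$ and $|y|>\varepsilon/2$.

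At such a point, apply Lemma \ref{test} twice. Let $f$ correspond to $j=1$ and all $b_l=0$. Let $F$ correspond to $j=n$, with $b_1=-2a_1$ and $b_l=-a_l$ for $1<l<n$. Since $f\ge\lambda_1$ and $F\le\lambda_n$, the smooth function
$$\widetilde Q=\log F-\log f-2\log|y|-\frac{33}{\varepsilon^2}\,t$$
has a maximum at the same point. Put $G=\nabla\log f$ there. Then $\nabla\log F=\widetilde G:=G+2a/y$. Since $\sum_l b_l^2\le4$ and $0\le\lambda_n-\lambda_l\le\lambda_n$, equation (\ref{testeq}) gives
\begin{align*}
\LL\log f&=|A|^2+\frac2y\big(g(a,G)-2a_1G_1\big)+|G|^2,\\
\LL\log F&\le|A|^2-\frac2y\big(g(a,\widetilde G)+2a_1\widetilde G_1\big)+|\widetilde G|^2+\frac{8}{y^2}.
\end{align*}
In the difference, all terms containing $G$ cancel, and we obtain
$$\LL(\log F-\log f)\le\frac{8-8a_1^2}{y^2}\le\frac{32}{\varepsilon^2}.$$
Also $\LL\log|y|=|a|^2/y^2\ge0$. Thus $\LL\widetilde Q<0$, which is impossible at a maximum.
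\end{proof}

\begin{proof}[Proof of Theorem \ref{mcf}]
Choose points $(q_k,t_k)$ with $t_k\to T$ and
$$\Lambda_k:=|A|(q_k,t_k)=\max_{M\times[0,t_k]}|A|\to\infty .$$
By Lemma \ref{pinch}, after passing to a subsequence, $y(q_k,t_k)\to y_\infty$ with $|y_\infty|\ge\varepsilon/2$. Rescale parabolically by $\Lambda_k$ about these points. A subsequence converges smoothly to a complete, connected, ancient MCF, with $|A_\infty|=1$ at the base point at time zero.

The endomorphisms $S/\Lambda_k$ converge to $y_\infty A_\infty$. By Lemma \ref{pinch}, for a suitable choice of normal, the limit satisfies
$$A_\infty\ge cH_\infty I\ge0 .$$
The strong maximum principle gives $H_\infty>0$ at time zero. So this time slice is complete and has positive definite second fundamental form, and hence bounds a convex region \cite{Sack}. Hamilton \cite{Ham} proved that a complete strictly convex hypersurface of dimension $n\ge2$ with $A\ge cHI$ is compact.

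Since $M$ is connected, the rescalings of the whole of $M_{t_k}$ converge to this compact hypersurface. Thus $M_{t_k}$ is strictly convex for large $k$. By Huisken's theorem \cite{H84}, it shrinks to a round point.
\end{proof}

\begin{thebibliography}{99}
\addtolength{\itemsep}{-1ex}

\bibitem{Al} A. D. Alexandrov, A characteristic property of spheres. Ann. Mat. Pura Appl. 58 (1962), 303--315.

\bibitem{A01} B. Andrews, Volume-preserving anisotropic mean curvature flow. Indiana Univ. Math. J. 50 (2001), 783--827.

\bibitem{A07} B. Andrews, Pinching estimates and motion of hypersurfaces by curvature functions. J. Reine Angew. Math. 608 (2007), 17--33.

\bibitem{Ang} S. B. Angenent, Shrinking doughnuts. In: Nonlinear Diffusion Equations and Their Equilibrium States 3, Birkh\"auser, Boston, 1992, 21--38.

\bibitem{AJJ} V. Arya, S. Jeon and V. Julin, Eventual regularity of the volume-preserving mean curvature flow in three and two dimensions. arXiv:2603.24091.

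\bibitem{AK} M. Athanassenas and S. Kandanaarachchi, On the convergence of axially symmetric volume preserving mean curvature flow. arXiv:1108.5849.

\bibitem{BW} S. Brendle and M.-T. Wang, A Gibbons--Penrose inequality for surfaces in Schwarzschild spacetime. Comm. Math. Phys. 330 (2014), 33--43.

\bibitem{CM} E. Cabezas-Rivas and V. Miquel, Non-preserved curvature conditions under constrained mean curvature flows. Differential Geom. Appl. 49 (2016), 287--300.

\bibitem{CG} B. Chow and R. Gulliver, Aleksandrov reflection and geometric evolution of hypersurfaces. Comm. Anal. Geom. 9 (2001), 261--280.

\bibitem{Dit} F. Dittberner, Curve flows with a global forcing term. J. Geom. Anal. 31 (2021), 8414--8459.

\bibitem{ES} J. Escher and G. Simonett, The volume preserving mean curvature flow near spheres. Proc. Amer. Math. Soc. 126 (1998), 2789--2796.

\bibitem{Gage} M. E. Gage, On an area-preserving evolution equation for plane curves. Contemp. Math. 51 (1986), 51--62.

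\bibitem{GP} L. Gao and S. Pan, Star-shaped centrosymmetric curves under Gage's area-preserving flow. arXiv:2105.11930.

\bibitem{GZZ} L. Gao, S. Zhang and Y. Zhang, Star-shaped curves under Gage's area-preserving flow and the CSF. Preprint, 2024.

\bibitem{Ham} R. S. Hamilton, Convex hypersurfaces with pinched second fundamental form. Comm. Anal. Geom. 2 (1994), 167--172.

\bibitem{HL} Y. Hu and H. Li, Geometric inequalities for static convex domains in hyperbolic space. arXiv:2105.03911.

\bibitem{H84} G. Huisken, Flow by mean curvature of convex surfaces into spheres. J. Differential Geom. 20 (1984), 237--266.

\bibitem{H87} G. Huisken, The volume preserving mean curvature flow. J. Reine Angew. Math. 382 (1987), 35--48.

\bibitem{KK} I. Kim and D. Kwon, Volume preserving mean curvature flow for star-shaped sets. arXiv:1808.04922.

\bibitem{Li} H. Li, The volume-preserving mean curvature flow in Euclidean space. Pacific J. Math. 243 (2009), 331--355.

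\bibitem{LS} L. Lin and N. Sesum, Blow-up of the mean curvature at the first singular time of the mean curvature flow. Calc. Var. Partial Differential Equations 55 (2016).

\bibitem{MS} U. F. Mayer and G. Simonett, Self-intersections for the surface diffusion and the volume-preserving mean curvature flow. Differential Integral Equations 13 (2000), 1189--1199.

\bibitem{MP} A. Mramor and A. Payne, Nonconvex surfaces which flow to round points. Comm. Anal. Geom. 32 (2024).

\bibitem{Sack} R. Sacksteder, On hypersurfaces with no negative sectional curvatures. Amer. J. Math. 82 (1960), 609--630.

\bibitem{Sch} R. Schneider, Convex Bodies: The Brunn--Minkowski Theory, 2nd ed. Cambridge University Press, Cambridge, 2014.

\bibitem{Sun} Q. Sun, Curve shortening flow of space curves with convex projections. arXiv:2410.08399.

\bibitem{Tso} K. Tso, Deforming a hypersurface by its Gauss--Kronecker curvature. Comm. Pure Appl. Math. 38 (1985), 867--882.

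\end{thebibliography}
\end{document}
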